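\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{proof}{\medskip\noindent{\bf Proof.}}{\hfill\rule{.5em}{1em}\\}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\CP{{\mathbb C\mathbb P}}
\begin{document}

\title{On Conformally K\"ahler Metrics\\ between Einstein and Soliton}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the Hermitian Einstein metric on $\CP_2\#2\overline{\CP}_2$ belongs to a
one-parameter family of conformally K\"ahler metrics whose Ricci tensors have an eigenvalue
of multiplicity at least three. The associated K\"ahler metrics join it to the Wang--Zhu
soliton, and give compact examples of all three exceptional Ricci--Hessian equations.
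We also prove that the K\"ahler metric conformal to the Einstein metric has positive
Ricci curvature.
\end{abstract}

\section{Introduction}

A Riemannian metric $h$ on a complex manifold $(M,J)$ is called {\em Hermitian} if $J$ is
orthogonal, and {\em Einstein} if its Ricci tensor $r$ is a constant multiple of $h$.
Chen, LeBrun and Weber \cite{clw} proved that the blow-up of $\CP_2$ at two distinct points
carries a Hermitian Einstein metric of positive Ricci curvature, obtained by conformally
rescaling an extremal K\"ahler metric. The same surface carries the K\"ahler--Ricci soliton
of Wang and Zhu \cite{wz}. Our aim is to place these two metrics in a single family.

A function $\tau$ on a K\"ahler manifold is a {\em Killing potential} if $J\nabla\tau$ is a
Killing field. For $\kappa\in\RR$, let $f_\kappa$ be the solution of
$$f''=\kappa f,\qquad f(0)=f'(0)=1 .$$
Thus $f_0(\tau)=1+\tau$ and $f_1(\tau)=e^\tau$.

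\begin{main}\label{family}
Let $(M,J)$ be the blow-up of $\CP_2$ at two distinct points. There is a number
$\kappa_*>1$ such that, for every $\kappa\in(-\infty,\kappa_*)$, the surface $(M,J)$ admits
a K\"ahler metric $g_\kappa$ and a non-constant Killing potential $\tau$, with
$f_\kappa(\tau)>0$, for which the Hermitian metric $h_\kappa=f_\kappa(\tau)^{-2}g_\kappa$ has
Ricci tensor
\begin{equation}\label{triple}
r=2\kappa\, d\tau\otimes d\tau+U h_\kappa
\end{equation}
for some function $U$. No two of the $g_\kappa$ are homothetic. For $0\leq\kappa\leq1$, the
metrics depend continuously on $\kappa$, and $h_\kappa$ has positive Ricci curvature. The
metric $h_0$ is Einstein, and $g_1$ is a K\"ahler--Ricci soliton.
\end{main}

The main theorem of \cite{clw} is the case $\kappa=0$. In that case we can also strengthen
the conclusion.

\begin{main}\label{positive}
The extremal K\"ahler metric $g_0$ conformal to the Chen--LeBrun--Weber metric $h_0$ has
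positive Ricci curvature. Moreover, the Chern--Ricci form of $h_0$ is positive.
\end{main}

LeBrun \cite{leb97} had found a positive representative of $2\pi c_1$ on every compact
non-K\"ahler Hermitian Einstein surface. That form is the average of the two forms in Theorem
\ref{positive}. We know of no earlier proof that either of the two is positive.

There are no further Hermitian Einstein metrics to be found on compact complex surfaces:
by \cite{leb12}, the only non-K\"ahler ones are $h_0$ and the Page metric.
Recent progress has therefore come from abandoning the complex structure. Ozuch \cite{oz},
Li--Sun \cite{ls} and Broder--Lafuente \cite{bl} constructed toric Einstein metrics on
infinitely many $4$-manifolds. Li and Sun determined exactly which closed simply connected
manifolds occur, and showed that $h_0$ is the only toric Einstein metric on
$\CP_2\#2\overline{\CP}_2$, up to scale and isometry. Theorem \ref{family} goes in another
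direction. It keeps the conformally K\"ahler structure and enlarges the equation; the metrics
$h_\kappa$ with $\kappa\neq0$ are not Einstein.

In terms of the K\"ahler metric $g$, equation (\ref{triple}) becomes
\begin{equation}\label{rh}
r+\alpha(\tau)\nabla\nabla\tau=\gamma g,
\end{equation}
where $\alpha=2f'/f$ and $\gamma$ is a function. This is a {\em special Ricci--Hessian
equation} in the sense of Maschler \cite{mas}. Its standard solutions are K\"ahler--Ricci
solitons, conformally Einstein K\"ahler metrics, and metrics with special K\"ahler--Ricci
potentials. Derdzi\'nski and Piccione \cite{dp} showed that other solutions exist only in
complex dimension two, and that, after normalization, they have
$\alpha=2\cot\tau$, $2\coth\tau$ or $2\tanh\tau$. They produced local examples of each type by
the Cartan--K\"ahler theorem. Theorem \ref{family} supplies compact ones, which to our
knowledge are the first.

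\begin{cor}\label{three}
For each of $\alpha=2\cot\tau$, $2\coth\tau$ and $2\tanh\tau$, the surface
$\CP_2\#2\overline{\CP}_2$ carries uncountably many non-homothetic K\"ahler solutions of
{\rm(\ref{rh})} for which $\tau$ is not a special K\"ahler--Ricci potential.
\end{cor}

For the first two types, and in the Einstein case, our construction misses nothing.

\begin{main}\label{converse}
Let $\tau$ be a non-constant Killing potential on a compact connected K\"ahler surface
$(M,g,J)$. Suppose that {\rm(\ref{rh})} holds with $\alpha=2f'/f$, where $f>0$,
$f''=\kappa f$ and $\alpha'<0$ on the range of $\tau$. Then $(M,J)$ is a del Pezzo surface of
degree at least $6$, and $g$ is obtained from a weighted K\"ahler--Ricci soliton by formula
{\rm(\ref{global})} below.
\end{main}

\section{Strategy}

We write $\Delta=\mathrm{div}\,\nabla$ and $d^c\tau=-d\tau\circ J$, so that
$dd^c=2i\partial\bar\partial$. The K\"ahler and Ricci forms are $\omega=g(J\cdot,\cdot)$ and
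$\rho=r(J\cdot,\cdot)$. For a Killing potential $\tau$, one has
$dd^c\tau=2(\nabla\nabla\tau)(J\cdot,\cdot)$.

A K\"ahler metric $\hat g$ with Killing potential $t$ will be called a {\em $v$-soliton},
for a positive function $v(t)$, if
\begin{equation}\label{soliton}
\hat\rho-\tfrac12dd^c\log v(t)=\hat\omega,\qquad
\hat\Delta t+\langle\hat\nabla\log v(t),\hat\nabla t\rangle=-2t .
\end{equation}
The first equation implies the second up to an additive constant. On a toric Fano manifold,
such metrics exist exactly when a weighted barycenter vanishes.

In \S\ref{weight} we attach a weight $v$ to each $\kappa$, and choose the Killing field so
that the barycenter vanishes. In \S\ref{ricci} we show that rescaling a $v$-soliton by one
factor along its Killing field, and by another in the orthogonal directions, gives a solution of
(\ref{rh}). The calculation uses LeBrun's description \cite{leb91} of K\"ahler surfaces with
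a Killing field. In the Einstein case the resulting Toda-type equation is well known; see
for example \cite{ll}. The rescaling resembles a Cheeger deformation run backwards, and
gives a Riemannian metric only if the Killing field is short enough. We prove that it is in
\S\ref{gradient}, by a $P$-function argument of the kind described in \cite{sperb}.
Theorem \ref{family} then follows in \S\ref{finale}. A second maximum principle, for the
derivative of the Killing field, proves Theorem \ref{positive} in \S\ref{pos}.

\section{The Weight Function}\label{weight}

Let $f(\tau)>0$ solve $f''=\kappa f$ on an interval. Then $C=f'^2-\kappa f^2$ is constant.
Set
$$a=f'/f,\qquad B=C/f^2=a^2-\kappa=-a' .$$
Let $t(\tau)$ be a solution of
\begin{equation}\label{ode}
t''=2Bt\qquad\text{with}\qquad A:=t'>0 .
\end{equation}
We may then use $t$ as the independent variable. Primes denote $\tau$-derivatives, and
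$t$-derivatives are written as subscripts. Define
$$v=\frac1{f^2A^3},\qquad \beta=\frac B{A^2}=CAv .$$
Equation (\ref{ode}) gives
\begin{equation}\label{tau}
\tau_{tt}=(1/A)_t=-2Ctv .
\end{equation}

For the rest of this section take $f=f_\kappa$, so that $C=1-\kappa$, and normalize $t$ by
$t(0)=0$, $t'(0)=1$. Let $(\tau_-,\tau_+)$ be the component of $\{f>0\}$ containing $0$.

\begin{lem}\label{onto}
If $\kappa\leq1$, then $A\geq1$, and $t$ maps $(\tau_-,\tau_+)$ onto $\RR$.
\end{lem}
\begin{proof}
Since $B\geq0$, the functions $t$ and $t''$ have the same sign, so $t'\geq1$. This settles
the case of an infinite endpoint. At a finite endpoint, $C>0$ and $f$ has a simple zero.
There (\ref{ode}) forces $t'\geq \mathrm{const}/|\tau-\tau_\pm|$, which is not integrable.
\end{proof}

The barycenter condition will turn out to be the vanishing of
$$R(\sigma)=\int_{-1}^2 x\,v(\sigma x)\,(2-|x|)\,dx .$$
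Since $v(0)=1$, we have $R(0)=2/3$.

\begin{lem}\label{neg}
If $\kappa<0$, then $R$ has a positive zero.
\end{lem}
\begin{proof}
Using (\ref{tau}) and integrating by parts,
$$-2C\sigma^3R(\sigma)=\tau(2\sigma)+\tau(-\sigma)-\sigma\tau_t(-\sigma).$$
Here $f$ is a sinusoid which is increasing at $0$, so $\tau_\pm$ are finite and
$\tau_++\tau_->0$. For $t<0$ the function $\tau(t)$ is convex, increasing and bounded. Hence
$$0\leq\tfrac\sigma2\,\tau_t(-\sigma)\leq\tau(-\sigma/2)-\tau(-\sigma)\to0$$
as $\sigma\to\infty$. The right-hand side of the first formula therefore tends to
$\tau_++\tau_->0$, and $R(\sigma)<0$ for large $\sigma$.
\end{proof}

For $0\leq\kappa\leq1$ we need to locate the zero.

\begin{lem}\label{quarter}
If $0\leq\kappa\leq1$, then $R$ has exactly one zero $\sigma(\kappa)$ in $(0,\frac14)$, and it
depends smoothly on $\kappa$. Moreover, $A-2at>0$ whenever $t<\frac12$.
\end{lem}
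\begin{proof}
Set $b=a/A$. Since $f'^2=C+\kappa f^2$ does not vanish, $b>0$. Since $B=a^2-\kappa$, we have
$0\leq\beta\leq b^2$. Direct differentiation gives
$$b_t=-\beta(1+2tb),\qquad \beta_t=-2\beta(b+2t\beta),\qquad (\log v)_t=-2(b+3t\beta),$$
with $b(0)=1$. Hence $(\log v)_{tt}=-4\beta(1-4tb-6t^2\beta)$, and so
\begin{equation}\label{logv}
\log v(t)=-2t-4\int_0^t(t-u)\,\beta\,(1-4ub-6u^2\beta)\,du .
\end{equation}

For $t\geq0$, both $b$ and $\beta$ are non-increasing, and so are at most $1$. This already
shows that $A-2at=A(1-2bt)>0$ for $t<\frac12$. Let $u_0$ be the positive zero of
$\phi(u)=1-4u-6u^2$. Then $\beta(u)\phi(u)\geq\beta(u_0)\phi(u)$ for all $u\geq0$, so the
integral in (\ref{logv}) is at least
$$\beta(u_0)\,t^2\left(\tfrac12-\tfrac23t-\tfrac12t^2\right).$$
This is non-negative for $0\leq t\leq\frac12$. Thus $v(t)\leq e^{-2t}$ on that interval, and
\begin{equation}\label{right}
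\int_0^2x(2-x)\,v(x/4)\,dx\leq\int_0^2x(2-x)e^{-x/2}dx=\frac{24}e-8<0.830 .
\end{equation}

Now let $t=-y$, with $0\leq y\leq\frac14$. Then $db/dy\leq\beta\leq b^2$, so
$b\leq1/(1-y)$, and
$$\beta(1+4yb)\leq\frac{1+3y}{(1-y)^3}\leq1+6y+27y^2 .$$
For the last step, the middle term has a power series $1+6y+\cdots$ with positive
coefficients, so it suffices to check the inequality at $y=\frac14$. Formula (\ref{logv}) now gives
$$\log v(-y)\geq 2y-2y^2-4y^3-9y^4 .$$
The probability measure $\frac32x(2-x)dx$ on $[0,1]$ has first four moments
$\frac58,\frac9{20},\frac7{20},\frac27$. The mean of $\log v(-x/4)$ is therefore at least
$$\tfrac5{16}-\tfrac9{160}-\tfrac7{320}-\tfrac9{896}>0.224 .$$
By Jensen's inequality,
\begin{equation}\label{left}
\int_0^1x(2-x)\,v(-x/4)\,dx>\tfrac23e^{0.224}>0.832 .
\end{equation}
Together, (\ref{right}) and (\ref{left}) show that $R(\frac14)<0$.

Finally, $b+3t\beta>0$ for $t>-\frac14$. This is clear for $t\geq0$, while for $t=-y$ we have
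$b-3y\beta\geq b\,(1-3y/(1-y))$. Hence $v$ is strictly decreasing there, and
$dR/d\sigma<0$ on $[0,\frac14]$. The zero is thus unique and transverse.
\end{proof}

At $\kappa=1$ we have $t=\tau$. By continuous dependence on parameters, there is a
$\kappa_*>1$ such that, for $1<\kappa<\kappa_*$, the function $t$ still covers
$[-\frac14,\frac12]$ with $A>0$, and $R(\frac14)<0$. We may thus fix a positive zero
$\sigma=\sigma(\kappa)$ of $R$ for every $\kappa<\kappa_*$, using the one in Lemma \ref{quarter}
when $0\leq\kappa\leq1$.

\section{The Ricci Form}\label{ricci}

Let $\tau$ be a Killing potential on a K\"ahler surface, and put $K=J\nabla\tau$ and
$Q=|\nabla\tau|^2$. By \cite[Proposition 1]{leb91}, near any point where $K\neq0$ we can write
\begin{equation}\label{ansatz}
\begin{aligned}
g&=W\,d\tau^2+W^{-1}\eta^2+WV(dx^2+dy^2),\\
\omega&=d\tau\wedge\eta+WV\,dx\wedge dy,\\
d\eta&=W_x\,dy\wedge d\tau+W_y\,d\tau\wedge dx+(WV)_\tau\,dx\wedge dy .
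\end{aligned}
\end{equation}
Here $W=1/Q$ and $V$ are positive functions of $(\tau,x,y)$, and $\eta=W\,d^c\tau$.
Conversely, any data satisfying the third equation define a K\"ahler metric. Its Ricci form
is $-\frac12dd^c\log V$, and $\Delta\tau=(\log V)_\tau/W$. Writing
$\Delta_0=\partial_x^2+\partial_y^2$, the condition $dd\eta=0$ reads
\begin{equation}\label{monopole}
\Delta_0W+(WV)_{\tau\tau}=0 .
\end{equation}

\begin{lem}\label{form}
Let $\varphi(\tau)>0$, and set
$$\psi=\rho-\tfrac12dd^c\log\varphi,\qquad m=-\frac{(\log\varphi V)_\tau}{2W}.$$
Then $\psi(K,\cdot)=-dm$. If $m$ is a function of $\tau$, then
$$\psi=dm\wedge\eta+\left[m(WV)_\tau-\tfrac12\Delta_0\log V\right]dx\wedge dy .$$
\end{lem}
\begin{proof}
We have $\psi=d\theta$, where
$$\theta=-\tfrac12d^c\log\varphi V=m\eta-\tfrac12\left[(\log V)_x\,dy-(\log V)_y\,dx\right].$$
The first claim follows because $\theta$ is $K$-invariant and $\theta(K)=m$. If $m=m(\tau)$,
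then $(\log V)_{x\tau}=-2mW_x$, and similarly for $y$. The $d\tau\wedge dx$ and
$d\tau\wedge dy$ terms of $d\theta$ then cancel, leaving the stated formula.
\end{proof}

Now let $f$, $t$ and $v$ be as in (\ref{ode}), with no normalization imposed. Apply Lemma
\ref{form} with $\varphi=v$ to a metric $\hat g$ with Killing potential $t$ and data
$(\hat W,\hat V,\eta)$. It shows that $\hat g$ is a $v$-soliton if and only if
\begin{equation}\label{hat}
(\log v\hat V)_t=-2t\hat W,\qquad
t(\hat W\hat V)_t-\tfrac12\Delta_0\log\hat V=\hat W\hat V .
\end{equation}

On the other hand, take $\varphi=f^{-2}$. Then (\ref{rh}), with $\alpha=2a$, is equivalent to
\begin{equation}\label{psi}
\psi:=\rho+dd^c\log f=\gamma\omega-B\,d\tau\wedge d^c\tau .
\end{equation}
By Lemma \ref{form}, this holds, with $m=t(\tau)$, if and only if $\gamma=A+BQ$ and
\begin{equation}\label{nohat}
(\log V/f^2)_\tau=-2tW,\qquad
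t(WV)_\tau-\tfrac12\Delta_0\log V=(AW+B)V .
\end{equation}
The first of these equations says that
\begin{equation}\label{lap}
\Delta\tau=2aQ-2t .
\end{equation}

\begin{prop}\label{swap}
Wherever $W$ and $\hat W$ are both positive, the substitution
$$W=A\hat W-B/A,\qquad V=\hat V/A^2,$$
with $\eta$ unchanged, gives a bijection between K\"ahler solutions of {\rm(\ref{hat})} and
K\"ahler solutions of {\rm(\ref{nohat})}.
\end{prop}
\begin{proof}
Since $V/f^2=Av\hat V$ and $A'=2Bt$,
$$(\log V/f^2)_\tau+2tW=A\left[(\log v\hat V)_t+2t\hat W\right].$$
So the first equations of the two systems are equivalent; assume that they hold. From
$WV=\hat W\hat V/A-Cv\hat V$ we then get
$$(WV)_\tau=(\hat W\hat V)_t-\frac{2Bt}{A^2}\hat W\hat V+2tCAv\,\hat W\hat V=(\hat W\hat V)_t .$$
Also $W_x\,d\tau=\hat W_x\,dt$ and $W_y\,d\tau=\hat W_y\,dt$. The two expressions for $d\eta$ in
(\ref{ansatz}) therefore agree, so one metric is K\"ahler if and only if the other is.
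Finally, $(AW+B)V=\hat W\hat V$ and $\Delta_0\log V=\Delta_0\log\hat V$, so the second
equations are equivalent too.
\end{proof}

To write this without coordinates, put $\hat Q=|\hat\nabla t|^2$ and
$$D=1-\beta\hat Q .$$
Then $W=AD\hat W$. Thus $g=(D/A)\hat g$ on $K^\perp$, and $g=\hat g/(AD)$ along $K$. In other
words, with $d^c$ now taken with respect to the complex structure $\hat J$ of $\hat g$,
\begin{equation}\label{global}
g=\frac DA\,\hat g+\frac{\beta(1+D)}{AD}\,d^ct\otimes d^ct,\qquad
\omega=\frac DA\,\hat\omega+\frac\beta A\,dt\wedge d^ct .
\end{equation}
We also have $\gamma=(AW+B)/W=A/D$. These expressions are smooth across the zeros of $K$,
provided that $D>0$.

\section{The Gradient Estimate}\label{gradient}

\begin{prop}\label{bound}
Let $\hat g$ be a $v$-soliton on a compact connected complex surface, with $t$ non-constant
and $v$ as in \S\ref{weight}. Then $D>0$. If $C>0$, then in fact $D\geq A/A_{\max}$, where
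$A_{\max}$ is the maximum of $A$ on the range of $t$.
\end{prop}
\begin{proof}
If $C\leq0$, then $D\geq1$. So suppose that $C>0$, and consider
$$P=Cv\hat Q-1/A=-D/A .$$
At a zero of $K$ we have $P=-1/A\leq-1/A_{\max}$. It is therefore enough to show that the
maximum $P_0$ of $P$ is attained at a zero of $K$.

Suppose that it is attained at a point $p$ where $K\neq0$. Set $E(t)=P_0+1/A$. Then
$Cv\hat Q\leq E$, with equality at $p$. So $E>0$ near $p$, and
$$Y=\hat W-Cv/E$$
is non-negative near $p$ and zero at $p$. By (\ref{tau}), $E_t=-2Ctv$, while
$(v\hat V)_t=-2tv\hat W\hat V$ by (\ref{hat}). Hence
$$\left(\frac{Cv\hat V}E\right)_t=-\frac{2Ctv}E\,\hat VY .$$
Equation (\ref{monopole}) for $\hat g$ now becomes
$$\Delta_0Y+(\hat VY)_{tt}-\left(\frac{2Ctv}E\,\hat VY\right)_t=0 .$$
This is a homogeneous linear elliptic equation for $Y\geq0$. By the strong maximum
principle, $Y\equiv0$ near $p$.

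Thus $\{P=P_0\}$ meets $\{K\neq0\}$ in an open and closed subset. But $\{K\neq0\}$ is
connected and dense, since the zero set of a Killing field has codimension at least two. So
$P$ is constant, and its maximum is again attained at a zero of $K$.
\end{proof}

\begin{cor}\label{make}
In the situation of Proposition \ref{bound}, formula {\rm(\ref{global})} defines a smooth
K\"ahler metric which satisfies {\rm(\ref{rh})} and {\rm(\ref{lap})}. Its complex structure
$J$ is isomorphic to $\hat J$. The metric $h=f^{-2}g$ has Ricci tensor
\begin{equation}\label{rich}
r_h=2\kappa\,d\tau\otimes d\tau+(A-2at)\,g .
\end{equation}
\end{cor}
\begin{proof}
The tensors (\ref{global}) are smooth, and $g$ is positive. By Proposition \ref{swap}, the
K\"ahler condition, (\ref{rh}) and (\ref{lap}) hold where $K\neq0$, and hence everywhere.

Let $L=\mathrm{id}-\beta\,\hat\nabla t\otimes dt$. This endomorphism multiplies $\hat\nabla t$
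by $D$ and fixes its orthogonal complement. Since $\nabla\tau=D^{-1}\hat\nabla t$, we have
$J=L^{-1}\hat JL$. Let $\chi(t)$ be a primitive of $\beta$, and let $\Phi$ move each point $p$
along the flow of $\hat\nabla t$ for time $-\chi(t(p))$. That flow preserves $\hat J$, so
$d\Phi$ is $L$ followed by a $\hat J$-linear isomorphism. Thus $\Phi$ is a local biholomorphism
from $J$ to $\hat J$. It is homotopic to the identity, and so is a diffeomorphism.

Finally, in dimension four,
$$r_h=r+2f^{-1}\nabla\nabla f+\left(f^{-1}\Delta f-3f^{-2}|\nabla f|^2\right)g .$$
By (\ref{rh}) and $f''=\kappa f$, this equals
$$2\kappa\,d\tau\otimes d\tau+\left(\gamma+a\Delta\tau+\kappa Q-3a^2Q\right)g .$$
Substituting $\gamma=A+(a^2-\kappa)Q$ and (\ref{lap}) gives (\ref{rich}).
\end{proof}

Reading the same calculation backwards proves Theorem \ref{converse}.

\medskip\noindent{\bf Proof of Theorem \ref{converse}.}
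The hypothesis $\alpha'<0$ means that $B>0$. Let $m=aQ-\frac12\Delta\tau$. By Lemma \ref{form}
and (\ref{psi}),
$$dm=(\gamma-BQ)\,d\tau .$$
The level sets of the moment map $\tau$ are connected \cite{at}, so $m=t(\tau)$ for a function
$t$ which is smooth on the interior of the range of $\tau$. Put $A=t'$. Where $K\neq0$, we then have
$$\psi=A\,d\tau\wedge\eta+(AW+B)V\,dx\wedge dy .$$
The equation $d\psi=0$ gives $A'WV+(BV)_\tau=0$. Since $BV=CV/f^2$, the definition of $m$
gives $(BV)_\tau=-2tW\,BV$. Hence $t''=2Bt$.

The Hessian of $\tau$ is non-zero at its critical points. So $t<0$ at the minimum of $\tau$,
and $t>0$ at the maximum. As $B>0$, the derivative of a non-trivial solution of $t''=2Bt$
having a zero never vanishes. Thus $A>0$, and $\gamma=A+BQ>0$.

The eigenvalues of $\psi\in2\pi c_1$ are $A$ and $\gamma$. So $(M,J)$ is a del Pezzo surface,
and its degree is at least $6$ because it has a non-zero holomorphic vector field. The smooth tensor
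$$\hat g=\gamma g-\frac{B(\gamma+A)}\gamma\,d^c\tau\otimes d^c\tau$$
equals $\gamma g$ on $K^\perp$ and $(A^2/\gamma)g$ along $K$. It is therefore the metric
corresponding to $g$ in Proposition \ref{swap}. It is a $v$-soliton with K\"ahler form $\psi$, and
$g$ is recovered from it by (\ref{global}).
\hfill\rule{.5em}{1em}

\section{The Proof of Theorem \ref{family}}\label{finale}

The one substantial analytic input is the following extension of the Wang--Zhu theorem. It is
due to Berman--Berndtsson \cite{bb} for the real Monge--Amp\`ere equation; for regularity and
uniqueness on the toric manifold, see \cite{bwn,hl}.

\begin{thm}\label{toric}
Consider a smooth toric Fano manifold, with torus $T=\RR^n/2\pi\ZZ^n$ and polytope
$\Pi=\{x:\langle\nu_i,x\rangle\geq-1\}$, where the $\nu_i$ are the primitive generators of the rays of
the fan. Let $w$ be a smooth positive function on $\Pi$. There is a $T$-invariant K\"ahler form
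$\hat\omega\in2\pi c_1$, with moment map $\mu$ onto $\Pi$, such that
$$\hat\rho-\tfrac12dd^c\log w(\mu)=\hat\omega$$
if and only if $\int_\Pi x\,w(x)\,dx=0$. It is unique up to the action of the complexified torus.
\end{thm}

Our surface $M$ is also the one-point blow-up of $\CP_1\times\CP_1$, so its polytope is the pentagon
$$\Pi=\{|x_1|\leq1,\ |x_2|\leq1,\ x_1+x_2\geq-1\}.$$
Given $\kappa<\kappa_*$, take $v$ and $\sigma$ from \S\ref{weight}, and set
$$t=\sigma(x_1+x_2),\qquad w=v(t).$$
The function $x=x_1+x_2$ pushes Lebesgue measure on $\Pi$ forward to $(2-|x|)dx$ on $[-1,2]$.
Since $\Pi$ and $w$ are symmetric in $x_1$ and $x_2$, the barycenter condition is exactly
$R(\sigma)=0$. Theorem \ref{toric} thus gives a solution of the first equation in
(\ref{soliton}). The additive constant in the second equation vanishes, as one sees by
integrating against $w\,\hat\omega^2$.

Corollary \ref{make} now produces $g_\kappa$, which we transfer to the fixed complex surface
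$M$ by the biholomorphism $\Phi$. Equation (\ref{triple}) is (\ref{rich}), with
$U=f^2(A-2at)$. If $0\leq\kappa\leq1$, then $t\leq2\sigma<\frac12$, so $U>0$ by Lemma
\ref{quarter}. Hence $h_\kappa$ has positive Ricci curvature.

\medskip\noindent{\em The two ends.} If $\kappa=0$, put $z=1+\tau$. Then
\begin{equation}\label{zero}
f=z,\qquad t=\frac{z^3-1}{3z},\qquad A=\frac{2z^3+1}{3z^2},\qquad U=1 .
\end{equation}
So $h_0$ is Einstein, and by \cite{leb12} it is the metric of \cite{clw}. If $\kappa=1$, then
$B=0$, $t=\tau$ and $g=\hat g$. Equation (\ref{rh}) reads $r+2\nabla\nabla\tau=g$, so $g_1$
is the Wang--Zhu soliton.

\medskip\noindent{\em Continuity.} For $\kappa\in[0,1]$, the weight $w_\kappa$ depends smoothly on
$\kappa$. Fix a soliton $\omega_0$ for $\kappa=\kappa_0$. For an invariant function $\phi$ and a
linear function $\ell$, put $\omega_\phi=\omega_0+i\partial\bar\partial\phi$, and consider the equation
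$$w_\kappa(\mu_\phi)\,e^{\ell(\mu_\phi)+\phi}\,\omega_\phi^2=w_{\kappa_0}(\mu_0)\,\omega_0^2 .$$
The linearization of its logarithm in $\phi$ is the self-adjoint operator
$$\tfrac12\left(\Delta+\nabla\log w\cdot\nabla\right)+1 .$$
By \cite[\S2.4]{fut}, its kernel consists of the potentials of holomorphic vector fields;
among invariant functions, these are the linear functions of $\mu_0$. The linearization in
$(\phi,\ell)$ is therefore onto, and there is a smooth family of solutions for $\kappa$ near
$\kappa_0$. Each is a soliton with weight $w_\kappa e^\ell$, so $\ell$ is a critical point of the
strictly convex function $\ell\mapsto\int_\Pi w_\kappa e^\ell dx$. As $0$ is also a critical
point, $\ell=0$. If we require $\mu^{-1}(0)$ to be a fixed $T$-orbit, uniqueness shows that these
local families fit together. Formula (\ref{global}) and the map $\Phi$ preserve continuity.

\medskip\noindent{\em The metrics are distinct.} The potential $\tau$ takes its minimum along
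the curve $\Sigma$ lying over the edge $x_1+x_2=-1$. This is the only $(-1)$-curve which meets two
others. Also, $\tau$ has two saddle points, over $\pm(1,-1)$, where $\tau=0$.

Since $M$ has non-zero signature and $b_+=1$, a homothety from $g_\kappa$ to
$g_{\tilde\kappa}$ preserves the K\"ahler form up to a constant factor. It is thus holomorphic
or anti-holomorphic, and so preserves $\Sigma$. The Killing fields which vanish along $\Sigma$
form a line. Hence the two potentials are affinely related, and comparing their minima and
saddles gives $\tilde\tau=c\tau$ with $c>0$. Near a saddle, the trace-free Hessian of $\tau$ is
non-zero, so the trace-free part of (\ref{rh}) yields
$$a_\kappa(\tau)=c\,a_{\tilde\kappa}(c\tau)$$
for small $\tau$. As $a_\kappa(0)=1$ and $a_\kappa'(0)=\kappa-1$, we get $c=1$ and
$\kappa=\tilde\kappa$. This completes the proof of Theorem \ref{family}.

\medskip
Corollary \ref{three} now follows. For $\kappa<0$, $0<\kappa<1$ and $1<\kappa<\kappa_*$, an
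affine change of $\tau$ turns $f_\kappa$ into a multiple of $\sin\tau$, $\sinh\tau$ and
$\cosh\tau$, respectively. For a special K\"ahler--Ricci potential, $\nabla\tau$ is an
eigenvector of the Hessian, so $Q$ is locally constant on the regular part of each level
set. But the regular part of the level set through our saddles is connected, and has the
saddles in its closure. So $Q$ cannot be constant there.

\section{Positivity of the Ricci Curvature}\label{pos}

The next lemma is a consequence of the Weitzenb\"ock formula. Maximum principles for the Weyl
curvature of toric Einstein metrics play a comparable part in \cite{bl,ls}.

\begin{lem}\label{killing}
Let $K\not\equiv0$ be a Killing field on a compact oriented Einstein $4$-manifold with Einstein constant
$\lambda\neq0$. Let $F$ be the anti-self-dual part of $dK^\flat$. Then the maximum of $|F|$ is
attained only at zeros of $K$.
\end{lem}
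\begin{proof}
Let $\Psi=W_-+\lambda/3$ be the curvature operator on $\Lambda^-$. Since $K$ is Killing and the
metric is Einstein,
$$\nabla_XF=\pm2\,\Psi\left((X\wedge K)^-\right),$$
with a sign depending only on conventions. The Hodge Laplacian of $K^\flat$ is
$2\lambda K^\flat$, so that of $F$ is $2\lambda F$. The Weitzenb\"ock formula then gives
$\nabla^*\nabla F=2\Psi F$, and hence
$$\tfrac12\Delta|F|^2=|\nabla F|^2-2\langle\Psi F,F\rangle .$$
Suppose that $|F|$ has a maximum at a point where $K\neq0$. There
$X\mapsto(X\wedge K)^-$ maps onto $\Lambda^-$, so $d|F|^2=0$ implies that $\Psi F=0$. But
$\Psi$ has trace $\lambda\neq0$, so $\nabla F\neq0$. Thus $\Delta|F|^2>0$, a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem \ref{positive}.}
Let $g=g_0$ and $h=z^{-2}g$, and use (\ref{zero}). Since $\sigma<\frac14$, we have
$-\frac14<t<\frac12$. As $t=-\frac{37}{144}$ at $z=\frac34$ and $t=\frac{19}{36}$ at $z=\frac32$,
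it follows that $\frac34<z<\frac32$. The function $A$ is convex in $z$, and takes the values
$\frac{59}{54}$ and $\frac{31}{27}$ at these endpoints. Proposition \ref{bound} therefore gives
$\gamma=A/D\leq\frac{31}{27}$, or in other words
\begin{equation}\label{qbound}
Q/z^2\leq\tfrac{31}{27}-A .
\end{equation}

Define $J$-invariant symmetric tensors by
$$H=d\tau\otimes d\tau+d^c\tau\otimes d^c\tau,\qquad S=\nabla\nabla\tau-H/z .$$
Then $0\leq H\leq Qg$. By (\ref{lap}), $S$ has trace $-2t$, so $S=S_0-\frac t2g$ with $S_0$
trace-free.

The $1$-form dual to $K$ with respect to $h$ is $z^{-2}d^c\tau$, and its exterior derivative
is $2z^{-2}S(J\cdot,\cdot)$. So the norm $|F|_h$ in Lemma \ref{killing} is a fixed multiple of
the largest eigenvalue of $S_0$ with respect to $g$. At a zero of $K$, the eigenvalues of
$S=\nabla\nabla\tau$ are the weights of $K$, which can be read off from $\Pi$. They are
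$(-\sigma,-\sigma)$ at the maximum of $\tau$, $(\sigma,-\sigma)$ at the saddles, and $(\sigma,0)$
along $\Sigma$. Lemma \ref{killing} thus shows that
\begin{equation}\label{sbound}
-\tfrac14g\leq S_0\leq\tfrac14g
\end{equation}
on all of $M$.

By (\ref{rh}), the Ricci tensor of $g$ is
$$r=\left(A+\frac Q{z^2}+\frac tz\right)g-\frac2zS_0-\frac2{z^2}H .$$
Now $A+t/z=z$. Estimates (\ref{qbound}) and (\ref{sbound}) therefore give
$$r\geq\left(z-\frac1{2z}-\frac Q{z^2}\right)g
\geq\left(\frac{5z}3-\frac1{2z}+\frac1{3z^2}-\frac{31}{27}\right)g .$$
The last coefficient is increasing for $z\geq\frac34$, because
$2/(3z^3)\leq\frac{128}{81}<\frac53$ there. At $z=\frac34$ it equals $\frac1{36}$. Hence $r>0$.

The Chern--Ricci form of $h$ is $\rho+2dd^c\log z$. It corresponds to the symmetric tensor
$$r+\frac4z\nabla\nabla\tau-\frac2{z^2}H=\gamma g+\frac2zS
\geq\left(A-\frac tz-\frac1{2z}\right)g .$$
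Since $A-t/z=(z^3+2)/(3z^2)\geq1/z$, this too is positive.
\hfill\rule{.5em}{1em}

\section{Concluding Remarks}

Batat, Hall, Jizany and Murphy \cite{bhjm,hm} have studied the question of whether
$\CP_2\#2\overline{\CP}_2$ carries non-trivial quasi-Einstein metrics. Our family comes close
to providing them. Given $0<\kappa\leq1$ and $m>0$, choose $c$ with $m(m+2)c^2=4\kappa$, and set
$$u=e^{c\tau},\qquad \tilde h=u^{-m}h_\kappa .$$
The conformal transformation rules then turn (\ref{rh}) into
$$\tilde r-mu^{-1}\tilde\nabla\tilde\nabla u=\lambda\tilde h .$$
However, $\lambda$ is here a function, whereas the quasi-Einstein condition requires a
constant. That question is therefore not settled by this article.

Several other matters are left open. Theorems \ref{converse} and \ref{toric} connect the
classification of solutions with $\alpha'<0$ to a barycenter equation in two real variables.
We have solved this equation on the axis of symmetry of the pentagon, but have not shown
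that it has no other solutions. We have not determined the largest possible $\kappa_*$, or
classified the compact solutions with $\alpha=2\tanh\tau$. Finally, it seems likely that
$g_\kappa$ has positive Ricci curvature for every $\kappa\in[0,1]$. Our proof uses the
Einstein condition in Lemma \ref{killing}, and so, with continuity, gives this only for
$\kappa$ near $0$.

\end{document}
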